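\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\bbC{\mathbb C}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}
\def\sD{{\mathcal D}}
\def\sS{{\mathcal S}}
\def\cstar{{$\mathrm{C}^*$}}
\newcommand{\fe}{\varphi}
\newcommand{\sfe}{\sS(\fe)}

\begin{document}
\title[Automatic Continuity for Limit Algebras]
      {A Short Proof of Automatic Continuity\\ for Limit Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Donsig, Hudson and
Katsoulis that every algebraic isomorphism of limit algebras is bounded.
The proof rests on the closed graph theorem and the maximality of the
canonical masa, and needs no structure theory for limit algebras.
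The same method shows that any closed subalgebra of a \cstar-algebra which
contains a masa has a unique Banach algebra topology.
\end{abstract}
\maketitle

The subject of this paper is the uniqueness of the norm topology of a limit
algebra. Johnson's theorem~\cite{Joh67} settles the corresponding question for
semisimple Banach algebras, but a limit algebra may have a large radical.
Donsig, Hudson and Katsoulis showed that an algebraic isomorphism between
limit algebras is nevertheless always continuous~\cite[Theorem~1.4]{DHK}, and
used this to obtain purely algebraic invariants for several families of these
algebras. Their theorem was later applied by Donsig and Pitts~\cite{DP}.

The proof in~\cite{DHK}, the only one known to us, studies the separating
space as an ideal. Starting from the inductivity of closed
ideals~\cite{Power92}, it follows matrix units through a presentation of the
algebra to obtain two structural lemmas, one for finite dimensional ideals and
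one for infinite dimensional ideals. The first case is then excluded by
passing to a finite dimensional corner, and the second by Sinclair's stability
lemma~\cite{Sin75}. The stability lemma is also the basis of later continuity
results for graph algebras~\cite{KK} and conjugacy algebras~\cite{DK}.

We work instead with a single element of the separating space, and cut it down
by diagonal projections until it can be cut no further. Summing one series
shows that this process stops (Lemma~\ref{lma:hump}), and the maximality of the
masa shows that the element which remains spans a one dimensional corner
(Lemma~\ref{lma:corner}). Continuity follows (Theorem~\ref{thm:main}).
Presentations, matrix units, inductivity, the stability lemma and the division
into cases are all avoided. The proof is complete in Section~1.
The remaining sections are supplements: we extend the theorem to every closed
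subalgebra of a \cstar-algebra that contains a masa (Theorem~\ref{thm:masa}),
and recover the continuity result of~\cite{DHK} for epimorphisms
(Theorem~\ref{thm:epi}).

Several ideas are borrowed. From~\cite{DHK} we keep the plan of testing the
separating space against orthogonal projections, and the use of a finite
dimensional corner. Lemma~\ref{lma:hump} is the simplest instance of the
classical gliding hump argument, as found in Bade and Curtis~\cite{BC}.
The elements in Lemma~\ref{lma:corner} are the minimal intertwiners
of~\cite{DP}, and for unital algebras the first assertion of that lemma is
contained in~\cite[Section~3]{DP}. Both lemmas are proved in full below.

\medskip
\noindent
\textbf{Preliminaries.}
Algebras are complex and need not be unital. A \emph{masa} in a \cstar-algebra
$\sC$ is a maximal abelian selfadjoint subalgebra $\sD$. An element of $\sC$
that commutes with $\sD$ belongs to $\sD$, as one sees by taking real and
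imaginary parts.

A \emph{limit algebra} is a norm-closed algebra $\sB$ with
$\sD\subseteq\sB\subseteq\sC$, where $\sC$ is an AF \cstar-algebra and $\sD$ is
a canonical masa in $\sC$; see~\cite{DHK,Power92}. Part of the definition of a
canonical masa is that $\sD$ is the closure of an increasing union of finite
dimensional \cstar-algebras. Hence $\sD$ is the closed linear span of its
projections. We need nothing else from the definition.

\section{Automatic Continuity for Isomorphisms onto Limit Algebras}

Let $\sB$ be a closed subalgebra of a \cstar-algebra $\sC$, and let $\fe$ be an
algebraic isomorphism of a Banach algebra $\sA$ onto $\sB$. Rickart's
\emph{separating space} is
$$
\sfe=\{\,s\in\sB : x_k\to0 \text{ and } \fe(x_k)\to s
\text{ for some sequence } (x_k) \text{ in } \sA\,\}.
$$
Since $\fe$ is onto, $\sfe$ is a two-sided ideal of $\sB$. The closed graph
theorem says that $\fe$ is continuous when $\sfe=(0)$.

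\begin{lma}\label{lma:hump}
If $p_1,p_2,\dots$ are mutually orthogonal projections in $\sB$, then
$p_n\sfe=(0)$ for some $n$, and $\sfe p_m=(0)$ for some $m$.
\end{lma}

\begin{proof}
Put $e_n=\fe^{-1}(p_n)$. If $x_k\to0$ and $\fe(x_k)\to s$, then $e_nx_k\to0$ and
$\fe(e_nx_k)\to p_ns$. So $\fe$ is unbounded on $e_n\sA$ whenever
$p_n\sfe\ne(0)$. If this happens for every $n$, choose $a_n\in e_n\sA$ with
$\|a_n\|\le2^{-n}$ and $\|\fe(a_n)\|\ge n$, and let $a=\sum_n a_n$.
The $e_n$ are mutually orthogonal idempotents, so $e_na=a_n$ and
$$
n\le\|\fe(a_n)\|=\|p_n\fe(a)\|\le\|\fe(a)\|
$$
for every $n$, which is absurd. The second assertion is symmetric.
\end{proof}

\begin{lma}\label{lma:corner}
Let $\sD$ be a masa in $\sC$, and let $s\in\sC$ be a nonzero element with
$\sD s\subseteq\bbC s$ and $s\sD\subseteq\bbC s$. Then $ss^*$ and $s^*s$ belong
to $\sD$, and $(ss^*)\,\sC\,(s^*s)\subseteq\bbC s$.
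\end{lma}

\begin{proof}
Let $d\in\sD$ be selfadjoint and write $ds=\lambda s$. Since
$s^*ds=\lambda s^*s$, the scalar $\lambda$ is real, and so $s^*d=\lambda s^*$.
Thus $d$ commutes with $ss^*$ and with every element of $s\,\sC s^*$.
By maximality these elements lie in $\sD$, and by symmetry so does $s^*s$.
Finally,
$(ss^*)\,\sC\,(s^*s)\subseteq(s\,\sC s^*)s\subseteq\sD s\subseteq\bbC s$.
\end{proof}

The next theorem is~\cite[Theorem~1.4]{DHK} when $\sA$ is a limit algebra.

\begin{thm}\label{thm:main}
Every algebraic isomorphism $\fe$ of a Banach algebra $\sA$ onto a limit
algebra $\sB$ is continuous.
\end{thm}

\begin{proof}
Suppose that $\sfe$ contains an element $s_0\ne0$. For $n=1,2,\dots$, as long
as there is a projection $q_n\in\sD$ with $q_ns_{n-1}\notin\{0,s_{n-1}\}$,
choose one and put $s_n=q_ns_{n-1}$. This process stops. Otherwise
$$
p_n=q_1\cdots q_n-q_1\cdots q_{n+1}\qquad(n\ge1)
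$$
would be mutually orthogonal projections with $p_ns_0=s_n-s_{n+1}\ne0$ for
all $n$, contrary to Lemma~\ref{lma:hump}.
We therefore reach a nonzero $t\in\sfe$ with $qt\in\{0,t\}$ for every
projection $q\in\sD$. This property survives multiplication on the right, so
by running the same process on the right of $t$ we obtain a nonzero
$s\in\sfe$ with $qs,\,sq\in\{0,s\}$ for every projection $q\in\sD$.
The projections span a dense subspace of $\sD$, so
\begin{equation}\label{eq:eigen}
\sD s\subseteq\bbC s\qquad\text{and}\qquad s\sD\subseteq\bbC s.
\end{equation}

By Lemma~\ref{lma:corner}, $ss^*$ and $s^*s$ lie in $\sD\subseteq\sB$, say
$ss^*=\fe(u)$ and $s^*s=\fe(v)$, and $\fe(u\sA v)\subseteq\bbC s$.
As $\fe$ is injective, $u\sA v$ has dimension at most one, and so $\fe$ is
continuous on it. Take $x_k\to0$ with $\fe(x_k)\to s$. Then $ux_kv\to0$, whence
$$
(ss^*)\,s\,(s^*s)=\lim_k\fe(ux_kv)=0.
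$$
Multiplying on the left by $s^*$ gives $(s^*s)^3=0$, so $s=0$, a contradiction.
Thus $\sfe=(0)$ and $\fe$ is continuous.
\end{proof}

\section{Algebraic Isomorphisms onto Algebras Containing a Masa}

The projections of $\sD$ served only to produce an element
satisfying~\eqref{eq:eigen}. In an arbitrary masa, functions with disjoint
supports can take their place.

\begin{thm}\label{thm:masa}
Let $\sB$ be a closed subalgebra of a \cstar-algebra $\sC$, and suppose that
$\sB$ contains a masa $\sD$ of $\sC$. Then every algebraic isomorphism $\fe$ of
a Banach algebra $\sA$ onto $\sB$ is continuous. In particular, all complete
algebra norms on $\sB$ are equivalent.
\end{thm}

\begin{proof}
We first show that $\sD t$ is finite dimensional for each $t\in\sfe$.
Write $\sD=C_0(X)$. The closed ideal $\{d\in\sD:dt=0\}$ consists of the
functions vanishing on some closed set $F\subseteq X$, and we must show that
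$F$ is finite. If it is not, then, since $X$ is locally compact and Hausdorff,
there is a sequence of pairwise disjoint open sets each of which meets $F$.
Urysohn's lemma gives functions $d_n\in\sD$ of norm one, none vanishing
identically on $F$, with $d_nd_m=0$ for $n\ne m$.

Put $e_n=\fe^{-1}(d_n)$ and take $x_k\to0$ with $\fe(x_k)\to t$.
Then $d_n\fe(e_nx_k)\to d_n^2t\ne0$, so the map $x\mapsto d_n\fe(x)$ is
unbounded on $e_n\sA$. Choose $a_n\in e_n\sA$ with $\|a_n\|\le2^{-n}$ and
$\|d_n\fe(a_n)\|\ge n$, and let $a=\sum_na_n$. Since $e_na=e_na_n$, we get
$n\le\|d_n\fe(a)\|\le\|\fe(a)\|$ for all $n$, which is impossible.
So $\sD t$ is finite dimensional, and by symmetry so is $t\sD$.

Now suppose that $t\in\sfe$ is nonzero. The left multiplications by elements of
$\sD$ are commuting operators on the finite dimensional space $\bbC t+\sD t$,
so they have a common eigenvector $t'$ there. Likewise the right
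multiplications have a common eigenvector $s$ in $\bbC t'+t'\sD$.
Each $d\in\sD$ acts on the left of this last space as a scalar, so $s$ is a
nonzero element of $\sfe$ satisfying~\eqref{eq:eigen}. The last paragraph of
the proof of Theorem~\ref{thm:main} gives a contradiction. Hence $\fe$ is
continuous, and the statement about norms follows from the open mapping
theorem.
\end{proof}

\begin{remark}
Every CSL algebra contains a masa of the algebra of all bounded operators on
its Hilbert space. So Theorem~\ref{thm:masa} includes the earlier theorem of
Gilfeather and Moore~\cite{GM} that isomorphisms of CSL algebras are
continuous; for nest algebras this goes back to Ringrose~\cite{Rin}.
The remark following~\cite[Theorem~1.4]{DHK} mentions a result announced, with
an incomplete proof, for triangular subalgebras of groupoid \cstar-algebras.
Theorem~\ref{thm:masa} applies to any such closed subalgebra whose diagonal is
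a masa.
\end{remark}

\section{Epimorphisms}

The argument of~\cite{DHK} also yields a statement about surjective
homomorphisms~\cite[Corollary~1.5]{DHK}, and we finish by showing that this is
not lost. The separating space of an epimorphism is defined as before and is
again an ideal. The only new device is a nested form of the series in
Lemma~\ref{lma:hump}, of the kind used to prove the stability lemma.
Below, $(1-e)x$ stands for $x-ex$.

\begin{thm}\label{thm:epi}
If $\fe$ is an epimorphism of a Banach algebra $\sA$ onto a limit algebra
$\sB$, then $\sfe$ is finite dimensional. In particular, $\fe$ is continuous
if $\sB$ has no nonzero finite dimensional ideal.
\end{thm}

\begin{proof}
We check that Lemma~\ref{lma:hump} remains true. Suppose that the $p_n$ are
mutually orthogonal projections with $p_n\sfe\ne(0)$ for all $n$, and choose
$e_n\in\sA$ with $\fe(e_n)=p_n$. As before $\fe$ is unbounded on $e_n\sA$, so
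there is $a_n\in e_n\sA$ with $\|\fe(a_n)\|\ge n$ and
$\|a_n\|\prod_{k<n}(1+\|e_k\|)\le2^{-n}$. The series
$$
r_m=a_m+\sum_{n>m}(1-e_m)\cdots(1-e_{n-1})a_n
$$
converge, and $r_m=a_m+(1-e_m)r_{m+1}$. Hence
$p_n\fe(r_m)=p_n\fe(r_{m+1})$ for $m<n$, while $p_n\fe(r_n)=\fe(a_n)$.
It follows that $\|\fe(r_1)\|\ge n$ for all $n$, which is absurd.
The right-hand version is symmetric.

Distinct minimal projections of $\sD$ are orthogonal, so only finitely many of
them satisfy $p\,\sfe\ne(0)$ or $\sfe p\ne(0)$. Let $P$ be their sum.
Suppose that $(1-P)t\ne0$ for some $t\in\sfe$. Starting from $s_0=(1-P)t$, the
first paragraph of the proof of Theorem~\ref{thm:main} produces a nonzero
$s\in\sfe$ which satisfies~\eqref{eq:eigen} and $Ps=0$.
By Lemma~\ref{lma:corner} and~\eqref{eq:eigen}, $ss^*$ spans a one dimensional
ideal of $\sD$, and so is a multiple of a minimal projection $p$ of $\sD$.
Then $ps\ne0$, so $p\le P$, contradicting $Ps=0$.
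Together with the symmetric argument, this gives $\sfe\subseteq P\sC P$.

Finally, let $p$ and $q$ be minimal projections of $\sD$, so that
$\sD p=\bbC p$ and $\sD q=\bbC q$. Any nonzero $s\in p\,\sC q$
satisfies~\eqref{eq:eigen}. Lemma~\ref{lma:corner} shows that $ss^*$ and $s^*s$
are nonzero multiples of $p$ and $q$, and then that $p\,\sC q=\bbC s$.
Therefore $P\sC P$ is finite dimensional.
\end{proof}

\end{document}
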